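\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RCD}{\mathrm{RCD}^{*}}

\begin{document}

\title[A radial criterion for universal estimates]
{A radial criterion for gradient estimates and universal bounds of semilinear elliptic equations on $\RCD(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the nonlinearities $f$ for which positive solutions of $\Delta u+f(u)=0$ satisfy the logarithmic gradient estimate and the universal bound on all $\RCD(-K,N)$ spaces. Under a one-sided doubling condition, which allows any power growth and a change of sign, these estimates hold if and only if the universal bound holds for the regular solutions of the radial equation in dimension $N$. An example shows that the doubling condition cannot be dropped. The estimates hold whenever $t^{-\alpha}f(t)$ is non-increasing for some $\alpha$ between $1$ and the Sobolev exponent, which proves a conjecture of Lu on sums of subcritical powers. They also hold under an integral condition of Pohozaev type. For regularly varying $f$ with subcritical indices, the Liouville theorem is equivalent to its radial case.
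\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Consider the equation
\begin{equation}\label{GE}
\Delta u+f(u)=0
\end{equation}
on a space of dimension at most $N$ and Ricci curvature at least $-K$, where $K\ge0$. We ask for which $f$ every positive solution on a ball $B(x_0,2R)$ satisfies
\begin{equation}\label{E}
\sup_{B(x_0,R)}\left(\frac{|\nabla u|^2}{u^2}+\frac{|f(u)|}{u}\right)\le C\left(K+\frac1{R^2}\right).
\end{equation}
Put $p_S(N)=\frac{N+2}{N-2}$ if $N>2$ and $p_S(N)=\infty$ if $N\le2$. For $f=0$, \eqref{E} is the estimate of Cheng--Yau \cite{CY}. For $f(t)=t^\alpha$ with $1<\alpha<p_S(N)$, it contains the Liouville theorem of Gidas--Spruck \cite{GS} and the universal bound of Dancer \cite{D}; see also \cite{SZ,PQS}. Lu established \eqref{E} for all subcritical powers, first on manifolds \cite{Lu1} and then on metric measure spaces.

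\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Lu}}]
On $\RCD(-K,N)$ spaces, \eqref{E} holds for $f(t)=t^\alpha$ with $\alpha<p_S(N)$. It also holds if $f$ is positive and $C^2$, $\inf t^2f''/f>-\infty$, and $\Lambda:=\sup tf'/f<\frac{N+3}{N-1}$.
\end{theorem}

In the range $\frac{N+3}{N-1}\le\Lambda<p_S(N)$, \cite[Theorem 1.6]{Lu} requires $tf'/f$ to be non-decreasing and imposes three more growth conditions. Lu conjectured that \eqref{E} holds for every positive combination of powers with exponents in $(-\infty,p_S(N))$ \cite[Remark 1.7]{Lu}. Sun recently proved this for superlinear exponents on smooth manifolds.

\begin{theorem}[{\cite[Theorem 1.2]{Sun}}]
On complete $n$-manifolds with $\mathrm{Ric}\ge-K$, \eqref{E} holds with $C=C(n,p_-,p_+)$ for convex combinations of powers with exponents in $[p_-,p_+]\subset(1,p_S(n))$.
\end{theorem}

Sun also treats continuous mixtures, and proves a related estimate for a class of superlinear sources defined by concavity conditions. In $\R^n$, Souplet \cite{So} deduced the bound on $f(u)/u$ from the Liouville property when $f$ is regularly varying with indices in $(1,p_S(n))$. That property must still be checked for non-radial solutions. Sufficient conditions for it are given in \cite{GS,LZ,QS,HSW1}, and \cite[Section 3]{QS} shows the gap between several such conditions and the known existence results. Rigidity and Liouville theorems at the Sobolev threshold itself, which we do not consider, are the subject of \cite{HSW2,SLD}.

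In this paper we give a condition on $f$ which is both necessary and sufficient for \eqref{E}, and which involves only an ordinary differential equation.

\subsection{Main results}
Throughout, $f:(0,\infty)\to\R$ is locally Lipschitz. Solutions are weak solutions as defined in Section \ref{s2}, and suprema over balls are essential suprema. We say that \eqref{E} \emph{holds in dimension $N$} if it holds with one constant $C$ for all $K\ge0$, all $\RCD(-K,N)$ spaces, all balls $B(x_0,2R)$ and all positive solutions on them. These spaces include the complete manifolds of dimension at most $N$ with $\mathrm{Ric}\ge-K$.

We begin with the case that is simplest to state.

\begin{thm}\label{T1}
Let $N\in[1,\infty)$, and suppose that $t^{-\alpha}f(t)$ is non-increasing for some $\alpha\in(1,p_S(N))$. Then \eqref{E} holds in dimension $N$ with $C=C(N,\alpha)$.
\end{thm}

For positive $f$ the hypothesis is just $\Lambda<p_S(N)$. In particular \eqref{E} holds for $f=\sum k_it^{\alpha_i}$ with $k_i>0$ and $-\infty<\alpha_i<p_S(N)$, with a constant depending only on $N$ and $\max\alpha_i$. This proves Lu's conjecture. For $f$ of variable sign, Theorem \ref{T1} extends \cite[Theorem 1.3]{Lu} from $\frac{N+3}{N-1}$ to $p_S(N)$ and adds the bound on $|f(u)|/u$. Neither endpoint is allowed, as $f=-t$ and $f=t^{p_S(N)}$ show.

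The general result concerns functions for which there is $D\ge2$ with
\begin{equation}\label{D}\tag{D}
f^+(t)\le Df^+(s)\quad\text{and}\quad f^-(s)\le Df^-(t)\qquad\text{whenever }0<s\le t\le2s.
\end{equation}
Here $f^\pm=\max(\pm f,0)$. This is not a subcriticality condition. It holds if $t^{-c}f(t)$ is non-increasing for some real $c$, however large.

For $N>1$ and $a>0$, let $\phi_a$ solve
\begin{equation}\label{ODE}
\phi''+\frac{N-1}{r}\phi'+f(\phi)=0,\qquad\phi(0)=a,\quad\phi'(0)=0,
\end{equation}
and let $[0,R_a)$ be its maximal interval of existence with values in $(0,\infty)$. The following is our main theorem.

\begin{thm}\label{T2}
Let $N\in(1,\infty)$ and let $f$ satisfy \eqref{D}. Then \eqref{E} holds in dimension $N$ if and only if there is $M>0$ such that
\begin{equation}\label{Rad}\tag{R}
\frac{|f(\phi_a(r))|}{\phi_a(r)}\le\frac{M}{(R_a-r)^2}\qquad\text{for all }a>0,\ 0\le r<R_a,
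\end{equation}
where the right side is $0$ if $R_a=\infty$. In that case one can take $C=C(N,D,M)$.
\end{thm}

Thus, for integer $N$, a universal bound for radial solutions in balls of $\R^N$ already implies \eqref{E} on every $\RCD(-K,N)$ space. Integrating \eqref{E}, or letting $R\to\infty$, gives the usual consequences.

\begin{cor}
Assume \eqref{D} and \eqref{Rad}. A positive solution on a ball $B(x_0,2R)$ of an $\RCD(-K,N)$ space satisfies
\[
\sup_{B(x_0,R)}u\le e^{2\sqrt{C(KR^2+1)}}\inf_{B(x_0,R)}u .
\]
A positive solution on a whole $\RCD(0,N)$ space is a constant at which $f$ vanishes.
\end{cor}

If $f$ is doubling in both directions, only the first zero of $\phi_a$ matters.

\begin{thm}\label{T3}
Let $N\in(1,\infty)$ and $f>0$.\\
{\rm(I)} Suppose that $D^{-1}\le f(t)/f(s)\le D$ for $0<s\le t\le2s$. Then \eqref{E} holds in dimension $N$ if and only if
\[
\sup_{a>0}R_a^2\,\frac{f(a)}{a}<\infty .
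\]
{\rm(II)} Suppose that, for each $t>0$, $f(at)/f(a)$ tends to $t^{\alpha_0}$ as $a\to0$ and to $t^{\alpha_\infty}$ as $a\to\infty$, where $\alpha_0,\alpha_\infty<p_S(N)$. Then the following are equivalent:
\begin{itemize}
\item[(a)] \eqref{ODE} has no solution which is positive on $[0,\infty)$;
\item[(b)] \eqref{GE} has no positive entire solution on any $\RCD(0,N)$ space;
\item[(c)] \eqref{E} holds in dimension $N$.
\end{itemize}
\end{thm}

In particular, for $f$ as in (II) and integer $N$, equation \eqref{GE} has a positive solution on $\R^N$ only if it has a radial one. Our last theorem places no bound on $f'$.

\begin{thm}\label{T4}
Let $N\in[1,\infty)$, let $f>0$ be integrable near $0$, and put $F(t)=\int_0^tf$. Suppose that
\[
\kappa F(t)\le tf(t)\le(\alpha+1)F(t)\qquad\text{for all }t>0,
\]
where $\kappa>0$ and $\alpha<p_S(N)$. Then \eqref{E} holds in dimension $N$ with $C=C(N,\alpha,\kappa)$.
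\end{thm}

For example, this covers $f=t^c(1+\e\sin(\omega\log t))$ with $-1<c<p_S(N)$ and $\e$ small, uniformly in $\omega$, although $\Lambda\to\infty$ as $\omega\to\infty$.

\begin{rmk}
Theorem \ref{T2} is false without \eqref{D}; see the appendix. Our constants come from a compactness argument, so, unlike those of \cite{Lu,Sun}, they are not explicit.
\end{rmk}

The proof has two parts. If \eqref{E} fails, we rescale as in Pol\'a\v cik--Quittner--Souplet \cite{PQS} and record the largest limiting value of $|\nabla u|$ on each level of $u$. This function of one variable satisfies the radial equation with an inequality in place of equality. We then slide the radial solutions until one of them touches it, and this contradicts \eqref{Rad}.

Several ingredients are borrowed. The auxiliary function is Modica's \cite{Mo}. Comparison of the gradient with a one-dimensional model at the same level goes back to Kr\"oger \cite{Kr} and Bakry--Qian \cite{BQ}. It was carried to $\RCD$ spaces in \cite{JZ} and applied to nonlinear equations in \cite{AX,Sun}; continuation along a family of barriers appears in \cite{AX}. We pass to the limit by the relaxed limits of Barles--Perthame \cite{BP} and the perturbed test functions of Evans \cite{Ev}.

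\textbf{Organization of the paper.} Section \ref{s2} collects the facts we need about $\RCD$ spaces and radial solutions. Section \ref{s3} reduces a failure of \eqref{E} to a one-dimensional problem. Theorem \ref{T2} is proved in Section \ref{s4}, Theorems \ref{T1} and \ref{T4} in Section \ref{s5}, and Theorem \ref{T3} in Section \ref{s6}. The appendix contains the counterexample.

\section{Preliminaries on $\RCD(K,N)$ spaces and radial solutions}\label{s2}

\subsection{Calculus and curvature}
We refer to \cite{AGS,EKS,G1} for the definitions. An $\RCD(-K,N)$ space $(X,d,\mu)$ is proper and geodesic, and we assume $\operatorname{supp}\mu=X$. It is also $\RCD(-K,N')$ for all $N'\ge N$.

Let $\Omega\subset X$ be open, $v\in W^{1,2}_{loc}(\Omega)$ and $\Psi\in L^1_{loc}(\Omega)$. We write $\Delta v\ge\Psi$ if
\[
-\int\langle\nabla v,\nabla\varphi\rangle\,d\mu\ge\int\Psi\varphi\,d\mu
\]
for every Lipschitz $\varphi\ge0$ with compact support in $\Omega$. By approximation, one may then use any non-negative $\varphi\in W^{1,2}\cap L^\infty$ vanishing outside a compact subset of $\Omega$. We use the following known facts.

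\begin{itemize}
\item[(F1)] If $|\nabla v|\le L$ a.e.\ on $B(x,R)$, then $v$ has a locally Lipschitz representative, and $|v(y)-v(x)|\le Ld(x,y)$ on $B(x,R)$. This is the local form of the Sobolev-to-Lipschitz property \cite{AGS}.
\item[(F2)] $\Delta d(x,\cdot)^2\le C(N)(1+\sqrt K\,d(x,\cdot))$ for every $x\in X$ \cite{G1}.
\item[(F3)] If $v\in W^{1,2}_{loc}(\Omega)$ and $\Delta v\in W^{1,2}_{loc}\cap L^\infty_{loc}$, then $|\nabla v|^2\in W^{1,2}_{loc}\cap L^\infty_{loc}$ \cite[Corollary 3.6]{ZZ}.
\item[(F4)] Let $v\in W^{1,2}(X)$ be bounded and Lipschitz with $\Delta v\in W^{1,2}(X)$. Then $\Hess v\in L^2$ and $\nabla|\nabla v|^2=2\Hess v(\nabla v)$ \cite{G2}. Moreover,
\[
\frac12\Delta|\nabla v|^2\ge|\Hess v|^2+\frac{(\Delta v-\tr\Hess v)^2}{N-n}+\langle\nabla v,\nabla\Delta v\rangle-K|\nabla v|^2,
\]
where $n\le N$ is the dimension of the tangent module. If $n=N$, then $\Delta v=\tr\Hess v$ and the fraction is omitted. See \cite[Theorem 3.3]{Han} and \cite[Theorem 1.12]{GV}.
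\item[(F5)] Let $m\in C[0,\infty)$ be smooth and positive on $(0,\infty)$. If $T=m'/m$ satisfies $T'+T^2/(N-1)\le K$, then $([0,\infty),|\cdot|,m\,dr)$ is $\RCD(-K,N)$; see \cite[Appendix]{CM}.
\end{itemize}

\subsection{Weak solutions}
As in \cite{Lu}, a \emph{positive solution} of \eqref{GE} on $\Omega$ is a function $u\in W^{1,2}_{loc}(\Omega)$, locally bounded above and away from zero, such that $\int\langle\nabla u,\nabla\varphi\rangle\,d\mu=\int f(u)\varphi\,d\mu$ for all Lipschitz $\varphi$ with compact support in $\Omega$. By (F3) and (F1), $|\nabla u|^2\in W^{1,2}_{loc}\cap L^\infty_{loc}$ and we may take $u$ locally Lipschitz.

\subsection{Radial solutions}
The solution of \eqref{ODE} is unique and depends continuously on $a$, in $C^1$ on compact subintervals of $[0,R_a)$. Conditions \eqref{D} and \eqref{Rad} keep their constants under the \emph{scalings} $f\mapsto c_1f(c_2\,\cdot)$, $c_1,c_2>0$.

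If $f\ge0$ on $(0,a]$, then $\phi_a'\le0$ and $r^{N-1}|\phi_a'|$ is non-decreasing. Integration over $[r,2r]$ gives
\begin{equation}\label{exit}
\phi_a(r)<2^{1-N}r|\phi_a'(r)|\quad\Longrightarrow\quad R_a\le2r .
\end{equation}
Now let $f>0$ on $(0,a]$ and $R_a<\infty$. Then $\phi_a$ decreases strictly from $a$ to $0$. Let $r_a(t)$ be its inverse, and put $z_a(t)=|\phi_a'(r_a(t))|$. For $0<t<a$,
\begin{equation}\label{sys}
r_a'=-\frac1{z_a},\qquad\Big(\frac{z_a^2}2\Big)'=(N-1)\frac{z_a}{r_a}-f,\qquad(r_a^{2N-2}z_a^2)'=-2r_a^{2N-2}f .
\end{equation}
Consequently
\begin{equation}\label{speed}
2\Big(\frac{r_a(s)}{r_a(t)}\Big)^{2N-2}\int_t^sf\le z_a(t)^2\le z_a(s)^2+2\int_t^sf\qquad(0<t<s\le a).
\end{equation}

\section{Basic elliptic inequality and reduction to one dimension}\label{s3}

In this section $N>1$. The first lemma is the weak form of a known smooth computation; compare \cite[Section 2]{Sun}. Its right side does not involve $f'$.

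\begin{lem}\label{Mod}
Let $u$ be a positive solution on an open subset $\Omega$ of an $\RCD(-K,N)$ space, let $F'=f$, and put $P=\frac12|\nabla u|^2+F(u)$. Then $\Delta P\ge\Psi$ for a function $\Psi\in L^1_{loc}(\Omega)$ which on $\{|\nabla u|>0\}$ is given by
\[
\Psi=\frac N{N-1}Q^2-2f(u)Q-K|\nabla u|^2,\qquad Q=\frac{\langle\nabla P,\nabla u\rangle}{|\nabla u|^2}.
\]
\end{lem}

\begin{proof}
Given a compact subset of $\Omega$, take a Lipschitz cut-off function $\psi$ equal to $1$ near it, with compact support in $\Omega$ and $\Delta\psi\in W^{1,2}\cap L^\infty$ \cite[Lemma 6.7]{AMS}. Applying (F3) to $u\pm\psi$ gives $\langle\nabla u,\nabla\psi\rangle\in W^{1,2}$. So (F4) applies to $\psi u$, and its inequality holds for $u$ on $\Omega$.

On $\{|\nabla u|>0\}$ let $\nu=\nabla u/|\nabla u|$. Then $\Hess u(\nu,\nu)=Q-f(u)$ and $\Delta u-\Hess u(\nu,\nu)=-Q$. By the Cauchy--Schwarz inequality, the first two terms on the right of (F4) have sum at least $(Q-f(u))^2+Q^2/(N-1)$. Now add
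\[
\Delta F(u)=\langle\nabla f(u),\nabla u\rangle-f(u)^2=-\langle\nabla\Delta u,\nabla u\rangle-f(u)^2,
\]
and take $\Psi=-f(u)^2$ on $\{|\nabla u|=0\}$.
\end{proof}

For a sequence of nonlinearities $f_k$ we write
\[
g_k(t)=\max\{-4t,\min\{f_k(t),4t\}\},\qquad G_k(t)=\int_0^tg_k .
\]
If $f_k$ satisfies \eqref{D}, then so does $g_k$, because $D\ge2$.

\begin{prop}\label{prof}
Let $\mathcal F$ be a family of nonlinearities which is closed under scalings and satisfies \eqref{D} with a common $D$. Suppose that no single constant makes \eqref{E} hold in dimension $N$ for all $f\in\mathcal F$. Then there are $f_k\in\mathcal F$ for which {\rm(A)} or {\rm(B)} holds.

{\rm(A)} There is $a>0$ such that $\limsup f_k(a)<0$ and, for each $a'>a$, $|f_k(t)|\le4t$ on $[a,a']$ for large $k$.

{\rm(B)} There is $\beta\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(B1)] For each compact $J\subset(0,\beta)$ there is $c_J>0$ with $c_J\le f_k(t)\le4t$ on $J$ for large $k$. Also $g_k\to g$ weakly-$*$ in $L^\infty(0,\beta)$, and $G_k\to G=\int_0^{\,\cdot}g$ uniformly on $[0,\beta]$.
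\item[(B2)] There is $q\in C[0,\beta]$ with $q(\beta)=0$ and $0<q(t)\le2t$ on $(0,\beta)$, such that $\eta=\frac12q^2+G$ is locally semiconvex on $(0,\beta)$ and
\begin{equation}\label{ineq}
q^2\eta''+g\eta'\ge\frac N{N-1}(\eta')^2\quad\text{a.e.}
\end{equation}
\item[(B3)] The right derivative $\eta'$ is positive, and $\rho=(N-1)q/\eta'$ satisfies
\begin{equation}\label{rho}
\rho(t)\ge\rho(s)+\int_t^s\frac{d\xi}{q(\xi)}\qquad(0<t<s<\beta).
\end{equation}
\end{itemize}
\end{prop}

In case (B), $\eta$ increases strictly from $0$ to $G(\beta)$ and $\rho$ is positive. Hence
\begin{equation}\label{top}
q(t)^2\le2(G(\beta)-G(t)),\qquad\int_t^\beta\frac{d\xi}{q}\le\rho(t)<\infty .
\end{equation}
By \eqref{sys}, a radial solution gives equality in \eqref{ineq} and \eqref{rho}, with $q=z_a$ and $\rho=r_a$.

\begin{proof}
\emph{Step 1: rescaling.} For a solution $u$, let $H(x)$ be the limit as $r\downarrow0$ of the essential supremum of $|\nabla u|^2/u^2+|f(u)|/u$ on $B(x,r)$. Then $H$ is upper semicontinuous and locally bounded, and it dominates this quantity a.e.

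For each $k$, the hypothesis gives $f\in\mathcal F$, a solution $u$ on some $B(x_0,2R)$, and $y\in B(x_0,R)$ with $H(y)>k^2(K+R^{-2})$. Let $x_k$ maximize $(R/2-d(y,x))^2H(x)$ over $\{d(y,x)\le R/2\}$. Put $\lambda^2=H(x_k)$ and $2\varrho=R/2-d(y,x_k)$. Then $\lambda\varrho\ge k/4$, $\lambda^2\ge k^2K$, and $H\le4\lambda^2$ on $B(x_k,\varrho)$. Multiply the distance by $\lambda$, and set
\[
u_k=\frac u{u(x_k)},\qquad f_k(t)=\frac{f(u(x_k)t)}{\lambda^2u(x_k)},\qquad L_k=\lambda\varrho .
\]
We obtain $\RCD(-K_k,N)$ spaces with $K_k\to0$, radii $L_k\to\infty$, and solutions of $\Delta u_k+f_k(u_k)=0$ on $B(x_k,L_k)$ such that
\[
u_k(x_k)=1,\qquad H(x_k)=1,\qquad|\nabla u_k|\le2u_k,\qquad|f_k(u_k)|\le4u_k .
\]
Write $d_k$ for the distance from $x_k$. The range of $u_k$ is an interval on which $f_k=g_k$. After passing to a subsequence, the endpoints of these intervals converge in $[0,\infty]$, and $g_k\to g$ weakly-$*$ on bounded intervals. Then $G_k\to G$ uniformly on bounded intervals.

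For $t>0$ define
\begin{equation}\label{defq}
q(t)=\lim_{\e\downarrow0}\ \limsup_{k\to\infty}\ \big\||\nabla u_k|\big\|_{L^\infty(\{d_k<\e L_k,\ |u_k-t|<\e\})},\qquad\eta=\frac12q^2+G,
\end{equation}
where the norm on the empty set is $0$. The function $q$ is upper semicontinuous and $0\le q(t)\le2t$.

\emph{Step 2: $q\not\equiv0$.} Suppose that $q\equiv0$. By (F1), $e^{-4}\le u_k\le e^4$ on $B(x_k,2)$. Covering $[e^{-4},e^4]$ by finitely many of the intervals in \eqref{defq}, we find that $|\nabla u_k|\to0$ and $u_k\to1$ uniformly on $B(x_k,2)$. Since $H(x_k)=1$, we have $|f_k(1)|\ge\frac12$ for large $k$. By (F2), fix $\e>0$ with $\e\Delta d_k^2\le1/(4D)$ on $B(x_k,2)$ for all $k$.

Let $k$ be large and $f_k(1)\ge\frac12$. By \eqref{D} and continuity, $f_k\ge1/(3D)$ on $[\frac12,1+\e_k]$ for some $\e_k\in(0,\e/2)$. Put $v=u_k+\e d_k^2$ and $\varphi=(1+\e_k-v)^+$ on $B(x_k,2)$. Then $\varphi(x_k)>0$, and $\varphi=0$ where $d_k\ge1$. Hence
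\[
0\ge\int\langle\nabla v,\nabla\varphi\rangle\ge\Big(\frac1{3D}-\frac1{4D}\Big)\int\varphi>0,
\]
which is absurd. If $f_k(1)\le-\frac12$, then $f_k\le-1/(3D)$ on some $[1-\e_k,2]$, and the same argument applies to $v=2-u_k+\e d_k^2$.

\emph{Step 3: test functions.} Let $q(t_0)>0$. Let $\chi_k$ be $C^2$ functions on a fixed neighborhood of $t_0$, with $\chi_k''$ uniformly bounded and $\chi_k\to\chi$ in $C^1$. We claim that if $\eta-\chi$ has a strict local maximum at $t_0$, then
\begin{equation}\label{touch}
\limsup_{k\to\infty,\ t\to t_0}\big(q(t_0)^2\chi_k''(t)+\chi'(t_0)g_k(t)\big)\ge\frac N{N-1}\chi'(t_0)^2 .
\end{equation}
Suppose not. Then there are $c,h>0$ such that
\begin{equation}\label{strict}
q(t_0)^2\chi_k''(t)+\chi'(t_0)g_k(t)\le\frac N{N-1}\chi'(t_0)^2-c
\end{equation}
for $|t-t_0|\le h$ and large $k$. Shrinking $h$ and adding a constant, we may assume that $\eta-\chi$ vanishes at $t_0$ and is negative elsewhere on $[t_0-h,t_0+h]$.

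By \eqref{defq}, along a subsequence there are $\e_k\to0$ with $\e_k\ge1/L_k$ such that
\[
E_k=\{d_k<\e_kL_k,\ |u_k-t_0|<\e_k,\ |\nabla u_k|>q(t_0)-\e_k\}
\]
has positive measure. Put $\ell_k=\sqrt{\e_k}L_k$, so that $\ell_k\to\infty$ and $\ell_k/L_k\to0$. On the open set $\Omega_k=\{d_k<\ell_k,\ |u_k-t_0|<h\}$ define
\[
\zeta_k=\frac{d_k^2}{\ell_k^2},\qquad A_k=\frac12|\nabla u_k|^2+G_k(u_k)-\chi_k(u_k)-\zeta_k .
\]
Then $A_k\ge-o(1)$ on $E_k$. On $\Omega_k$ we have $|\nabla\zeta_k|=o(1)$ and, by (F2), $\Delta\zeta_k\le o(1)$.

For each $\e>0$ there is $m>0$ such that, for large $k$,
\begin{equation}\label{loc}
|u_k-t_0|+\big||\nabla u_k|-q(t_0)\big|+\zeta_k\le\e\quad\text{a.e.\ on }\{A_k>-m\}.
\end{equation}
Otherwise, points in the essential ranges of $(u_k,|\nabla u_k|,\zeta_k)$ on $\Omega_k$ would accumulate at some $(t,z,\sigma)\ne(t_0,q(t_0),0)$ with $\frac12z^2+G(t)-\chi(t)-\sigma\ge0$. This is impossible, since $\sigma\ge0$ and $z\le q(t)$ by \eqref{defq}.

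Apply Lemma \ref{Mod} to $u_k$. For small $\e$, on $\{A_k>-m\}$ we have
\[
Q=\chi_k'(u_k)+\frac{\langle\nabla A_k+\nabla\zeta_k,\nabla u_k\rangle}{|\nabla u_k|^2},\qquad|\nabla u_k|\ge\frac{q(t_0)}2 .
\]
Also $\Delta\chi_k(u_k)=\chi_k''|\nabla u_k|^2-\chi_k'g_k$. Hence $\Delta A_k\ge\Psi_k$ on $\Omega_k$, where $\Psi_k\in L^1_{loc}$ satisfies on $\{A_k>-m\}$
\[
\Psi_k\ge\frac N{N-1}(\chi_k')^2-g_k\chi_k'-\chi_k''|\nabla u_k|^2-C|\nabla A_k|-o(1).
\]
Here $\chi_k',\chi_k'',g_k$ are evaluated at $u_k$. By \eqref{strict} and \eqref{loc}, for small $\e$ and large $k$ the right side is at least
\[
\frac c2-C|\nabla A_k|\ge\frac c4-C_1|\nabla A_k|^2 .
\]
By \eqref{loc}, $\varphi=(e^{C_1(A_k+m)}-1)^+$ vanishes outside a compact subset of $\Omega_k$. Testing with it gives
\[
-C_1\int_{\{A_k>-m\}}(\varphi+1)|\nabla A_k|^2\ge\int\Big(\frac c4-C_1|\nabla A_k|^2\Big)\varphi .
\]
So $\int\varphi=0$, although $\varphi>0$ on $E_k$. This proves \eqref{touch}.

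\emph{Step 4: the differential inequality.} Let $\chi\in C^2$, and suppose that $\eta-\chi$ has a local maximum at a point $t$ with $q(t)>0$. Adding a quartic term to $\chi$ makes the maximum strict. Then \eqref{touch}, with $\chi_k=\chi$, gives
\begin{equation}\label{visc}
q(t)^2\chi''(t)\ge\chi'(t)^2-4t|\chi'(t)|\ge-4t^2 .
\end{equation}
Fix $t_0$ with $q(t_0)>0$, and put $m_0=G(t_0)+\frac14q(t_0)^2$. On a small interval around $t_0$, $\eta>m_0$ implies $q\ge\frac12q(t_0)$. By \eqref{visc}, the bounded upper semicontinuous function $\tilde\eta=\max(\eta,m_0)$ satisfies $\tilde\eta''\ge-C$ there in the viscosity sense. (Where $\tilde\eta=m_0$, a function touching from above has a local minimum.) Thus $\tilde\eta$ is semiconvex, hence continuous, and so $\eta=\tilde\eta$ near $t_0$.

It follows that $\{q>0\}$ is open, and that on this set $\eta$ is locally semiconvex and $q$ is locally Lipschitz. By upper semicontinuity, $q$ is also continuous at its zeros.

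Let $t_0\in\{q>0\}$ be a Lebesgue point of $g$ at which $\eta$ is twice differentiable. For $\e>0$ take
\[
\chi_k(t)=\eta'(t_0)(t-t_0)+\frac{\eta''(t_0)+\e}2(t-t_0)^2-\frac{\eta'(t_0)}{q(t_0)^2}\int_{t_0}^t(t-s)\big(g_k(s)-g(t_0)\big)\,ds .
\]
As $k\to\infty$, the integral converges in $C^1$ to a function which is $o(|t-t_0|^2)$. So Step 3 applies. The expression on the left of \eqref{touch} is identically $q(t_0)^2(\eta''(t_0)+\e)+\eta'(t_0)g(t_0)$. Letting $\e\to0$ proves \eqref{ineq} on $\{q>0\}$.

\emph{Step 5: the two cases.} Let $I=(\beta_0,\beta)$ be a component of $\{q>0\}$, where $0\le\beta_0<\beta\le\infty$. Then $q\to0$ at each finite endpoint. Since $q$ vanishes outside the closed limit of the ranges of the $u_k$, we have $f_k=g_k$ on each compact subset of $I$ for large $k$.

Put $T=\eta'/q$, using the right derivative. The singular part of the distribution $\eta''$ is non-negative, so \eqref{ineq} gives
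\begin{equation}\label{Ric}
\Big(\frac{q^2}2\Big)'=Tq-g,\qquad T'\ge\frac{T^2}{(N-1)q}
\end{equation}
as distributions on $I$. Hence $T$ is non-decreasing, and $\rho=(N-1)/T$ satisfies \eqref{rho} on any interval where $T>0$.

We also use the following consequence of \eqref{D}. If $\int_{t}^{t'}g>0$ for some $t<t'$, then $\max_{[t,t']}g_k$ has a positive lower bound for large $k$. Hence so does $g_k$ on each compact subset of $(0,t]$. Likewise, if $\int_t^{t'}g<0$, then for large $k$ the function $-g_k$ has a positive lower bound, independent of $k$, on each compact subset of $[t',\infty)$.

Suppose that $T\le0$ on $I$. Then $0<\frac12q(t)^2\le-\int_{\beta_0}^tg$ for all $t\in I$. So $-g_k$ and $-g$ have positive lower bounds on compact subsets of $(\beta_0,\infty)$. If $\beta<\infty$, then $Tq\to0$ at $\beta$, and \eqref{Ric} makes $q$ increasing near $\beta$. This contradicts $q(\beta)=0$. Thus $\beta=\infty$, and (A) holds with any $a>\beta_0$.

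Suppose instead that $T(t_1)>0$ for some $t_1\in I$. Then $\int_{t_1}^\beta d\xi/q\le\rho(t_1)$, and $q\le2t$ forces $\beta<\infty$. For $t\in[t_1,\beta)$ we have $0<\frac12q(t)^2\le\int_t^\beta g$. So $g_k$ and $g$ have positive lower bounds on compact subsets of $(0,\beta)$. If $T\le0$ near $\beta_0$, then \eqref{Ric} makes $q$ decreasing there, although $q\to0$ at $\beta_0$. Hence $T>0$ on $I$, and $Tq\to0$ at $\beta_0$. The same contradiction now arises if $\beta_0>0$. Thus $\beta_0=0$, and (B) holds.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s4}

We first show that, under \eqref{Rad}, a radial solution cannot lose much of its height in a short interval and then have a small slope. Put
\[
\Theta(x)=1+3x\big(1+\sqrt{48M}\,x\big)^{N-1}.
\]

\begin{lem}\label{har}
Assume \eqref{Rad} and $f>0$ on $(0,a]$. Let $0<t\le s\le a/2$. Suppose that $z_a(t)\le3t$ and that $f(\xi)\le4\xi$ on $[t/2,t]$. Then $s/t\le\Theta(R_a-r_a(s))$.
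\end{lem}

\begin{proof}
By \eqref{Rad}, $R_a<\infty$. By \eqref{speed}, $z_a^2\le12t^2$ on $[t/2,t]$, so $R_a-r_a(t)\ge1/\sqrt{48}$. Then \eqref{Rad} gives $f\le48Ma$ on $[t,a]$. Hence $|\phi_a'(r)|\le48Mar$ for $r\le r_a(t)$, and
\[
r_a(s)\ge r_a(a/2)\ge(48M)^{-1/2}.
\]
Since $r^{N-1}|\phi_a'|$ is non-decreasing,
\[
s-t=\int_{r_a(s)}^{r_a(t)}|\phi_a'|\,dr\le3t\,\big(r_a(t)-r_a(s)\big)\Big(\frac{r_a(t)}{r_a(s)}\Big)^{N-1}.
\]
The claim follows because $r_a(t)\le R_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume that \eqref{E} holds in dimension $N$. By (F5), the half-line with measure $r^{N-1}dr$ is $\RCD(0,N)$, and $\phi_a$ is a positive solution on its ball $B(r,R_a-r)$. So \eqref{Rad} holds with $M=4C$.

For the converse, let $\mathcal F$ consist of all $f$ satisfying \eqref{D} and \eqref{Rad} with given $D$ and $M$. It suffices to rule out both cases of Proposition \ref{prof}. Radial quantities belonging to $f_k$ carry the extra index $k$.

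In case (A), $f_k<0$ on $[a,\infty)$ for large $k$, so $\phi=\phi_{k,a}$ is increasing. As long as $\phi\le a'$ we have $\phi''\le4\phi$, hence $\phi'\le2\phi$. Thus $R_{k,a}\ge\frac12\log(a'/a)$ for large $k$, and so $R_{k,a}\to\infty$. Now \eqref{Rad} at $r=0$ gives $f_k(a)\to0$, a contradiction.

Assume (B). By \eqref{D} and (B1), $\{f_k>0\}=(0,\tau_k)$ with $\liminf\tau_k\ge\beta$. For $a<\tau_k$, \eqref{Rad} gives $R_{k,a}<\infty$. Define
\[
w_{k,a}=\frac12z_{k,a}^2+G_k-\eta .
\]
Fix a compact subset of $(0,\beta)$. For large $k$, at its points below $a$, (B1) and \eqref{sys} give
\begin{equation}\label{w}
z_{k,a}^2=q^2+2w_{k,a}+o(1),\qquad w_{k,a}'=(N-1)\Big(\frac{z_{k,a}}{r_{k,a}}-\frac q\rho\Big).
\end{equation}
Here $w'$ is the right derivative, and $o(1)\to0$ as $k\to\infty$, uniformly in $a$ and in the point.

\emph{Step 1: choice of constants.} By (B1) and \eqref{Rad}, there is $S$ with $R_{k,a}-r_{k,a}(\beta/4)\le S$ for large $k$ and all $a\in(\beta/2,\tau_k)$. Fix $0<\delta<\beta/(4\Theta(S))$. Lemma \ref{har}, with $t=\delta$ and $s=\beta/4$, shows that
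\begin{equation}\label{fast}
z_{k,a}(\delta)>3\delta\qquad\text{for large $k$ and all }a\in(\beta/2,\tau_k).
\end{equation}
Since $\eta'$ is integrable and $\rho>0$, dominated convergence gives $\theta>0$ with
\begin{equation}\label{theta}
\int_0^\beta\eta'\,\frac{2\theta}{\rho+2\theta}\,dt\le\delta^2 .
\end{equation}
By \eqref{top}, we can then fix $b\in(\beta/2,\beta)$ with
\begin{equation}\label{b}
2^N\sqrt D\int_b^\beta\frac{dt}q<\theta .
\end{equation}

\emph{Step 2: for large $k$ there is $a_k\in(b,\tau_k)$ with $\min_{[\delta,b]}w_{k,a_k}=0$.} Since $\eta(b)<G(\beta)$, we can fix $b_1\in(b,\beta)$ with $G(b_1)>\eta(b)$. Fix a large $k$. The minimum is continuous in $a$. It is negative for $a$ close to $b$, because $z_{k,a}(b)\to0$ as $a\downarrow b$. So we need only show that it is positive for some $a$. Suppose that it never is.

Then $R_{k,a}\to\infty$ as $a\uparrow\tau_k$. If $\tau_k<\infty$, this follows from continuous dependence, since $f_k(\tau_k)=0$. If $\tau_k=\infty$, then by \eqref{w} each $a\ge2b$ has a point $t\in[\delta,b]$ with $z_{k,a}(t)\le3t$. Lemma \ref{har} with $s=a/2$ then gives $a/(2b)\le\Theta(R_{k,a})$.

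By \eqref{Rad}, $R_{k,a}-r_{k,a}(b_1)$ stays bounded, so $r_{k,a}(b_1)/R_{k,a}\to1$. The lower bound in \eqref{speed}, with $s=b_1$, now yields
\[
\liminf_{a\uparrow\tau_k}\ \min_{[\delta,b]}w_{k,a}\ge G_k(b_1)-\eta(b)>0,
\]
a contradiction.

Write $w_k,z_k,r_k$ for the functions with $a=a_k$, and choose $t_k\in[\delta,b]$ with $w_k(t_k)=0$. By \eqref{w},
\begin{equation}\label{dom}
z_k\ge q-o(1)\ \text{ on }[\delta,b],\qquad z_k(t_k)=q(t_k)+o(1).
\end{equation}

\emph{Step 3: $r_k(t_k)\le\rho(t_k)+\theta$ for large $k$.} If $t_k<b$, then $w_k'(t_k)\ge0$, and \eqref{w} and \eqref{dom} give $r_k(t_k)\le\rho(t_k)+o(1)$. It remains to exclude a subsequence with
\[
w_k(b)=0,\qquad r_k(b)>\rho(b)+\theta .
\]
Along such a subsequence define $s_k\in(b,a_k)$ by $r_k(s_k)=r_k(b)-\theta/2$. Then $r_k(s_k)\ge r_k(b)/2$.

We claim that $\liminf s_k\ge\beta$. Otherwise we may assume $s_k\to s<\beta$, and \eqref{speed} gives
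\[
\frac\theta2=\int_b^{s_k}\frac{dt}{z_k}\le2^{N-1}\int_0^{s_k-b}\frac{dh}{\sqrt{2(G_k(s_k)-G_k(s_k-h))}} .
\]
By (B1) the integrand is at most $Ch^{-1/2}$, so we may pass to the limit. Since $\beta<2b$, condition \eqref{D} for $g_k$ and \eqref{top} give
\[
2D\big(G(s)-G(s-h)\big)\ge2\big(G(\beta)-G(\beta-h)\big)\ge q(\beta-h)^2\qquad(0<h<s-b).
\]
Therefore $\theta\le2^N\sqrt D\int_b^\beta dt/q$, contrary to \eqref{b}. This proves the claim.

Fix $b_2\in(b,\beta)$. For large $k$ we have $s_k>b_2$. As $\rho$ is decreasing, $r_k\ge\rho+\theta/2$ on $[b,b_2]$. Put $\omega=\eta'\theta/(2\rho+\theta)$, which has a positive lower bound on $[b,b_2]$. By \eqref{w}, on this interval and for large $k$,
\[
w_k'=(N-1)\frac{z_k-q}{r_k}-\eta'\Big(1-\frac\rho{r_k}\Big)\le Cw_k^++o(1)-\omega\le Cw_k^+-\frac\omega2 .
\]
Since $w_k(b)=0$, Gronwall's inequality gives $w_k\le0$ on $[b,b_2]$, and hence $w_k(b_2)\le-\frac12\int_b^{b_2}\omega$. On the other hand, $w_k(b_2)\ge-\frac12q(b_2)^2-o(1)$ by \eqref{w}. So $\int_b^{b_2}\omega\le q(b_2)^2$. This fails as $b_2\uparrow\beta$, because $q(\beta)=0$.

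\emph{Step 4: conclusion.} Let $k$ be large and $t\in[\delta,t_k]$. By Step 3, \eqref{dom} and \eqref{rho},
\[
r_k(t)=r_k(t_k)+\int_t^{t_k}\frac{d\xi}{z_k}\le\rho(t_k)+\theta+\int_t^{t_k}\frac{d\xi}q+o(1)\le\rho(t)+2\theta .
\]
Using \eqref{w}, \eqref{dom} and \eqref{theta}, we get
\[
w_k(\delta)=(N-1)\int_\delta^{t_k}\Big(\frac q\rho-\frac{z_k}{r_k}\Big)dt\le\int_0^\beta\eta'\,\frac{2\theta}{\rho+2\theta}\,dt+o(1)\le\delta^2+o(1).
\]
Thus $z_k(\delta)^2\le q(\delta)^2+2\delta^2+o(1)\le6\delta^2+o(1)$. This contradicts \eqref{fast} and completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T4}}\label{s5}

For these theorems it is shortest to exclude case (B) directly, by a version of Pohozaev's identity.

\begin{lem}\label{poh}
Let $N>2$ and $\alpha<p_S(N)$. In case {\rm(B)} of Proposition \ref{prof}, the inequality $tg(t)\le(\alpha+1)G(t)$ cannot hold a.e.\ on $(0,\beta)$.
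\end{lem}

\begin{proof}
Suppose that it does. Put
\[
Y=\frac{2(N-1)}{N-2}\eta-t\eta',\qquad W(t)=\exp\Big(\frac N{N-1}\int_t^{\beta/2}\frac{\eta'}{q^2}\,d\xi\Big).
\]
By semiconvexity and \eqref{ineq}, in the sense of distributions,
\[
Y'\le\frac{\eta'}{q^2}\Big(\frac N{N-2}q^2-\frac N{N-1}t\eta'+tg\Big)=\frac{\eta'}{q^2}\Big(\frac N{N-1}Y+tg-\frac{2N}{N-2}G\Big).
\]
Since $G>0$ and $\alpha+1<\frac{2N}{N-2}$, the function $WY$ is strictly decreasing.

Suppose that $Y\le0$ somewhere. Then $WY\le-c<0$ near $\beta$, and in particular $\eta'\ge c'>0$ there. By \eqref{top}, $q^2\le C(\beta-t)$, so $W\to0$ at $\beta$. Hence $Y\to-\infty$ and $(q^2/2)'=\eta'-g\to\infty$. This is incompatible with $q(\beta)=0$. So $Y>0$, and $WY\ge c>0$ on $(0,\beta/2]$.

Now put $r(t)=\int_t^\beta d\xi/q$. Then $r\le\rho$ by \eqref{top}, and $r\to\infty$ as $t\to0$ because $q\le2t$. From $\eta'\le(N-1)q/r$ we get $W\le Cr^N$ on $(0,\beta/2]$. Together with $g\ge0$, it also gives $(r^{N-1}q)'\le0$. Regarded as a function of $r$, $t$ decreases with speed $q$, and $r^{N-1}q$ is non-decreasing. Integrating over $[r,2r]$ gives $t\ge2^{1-N}rq$. Therefore $\eta'\le Ct/r^2$, and so $\eta\le Ct^2/r^2$.

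Finally, $t^{-\alpha-1}G$ is non-increasing, so $\eta\ge G\ge ct^{\alpha+1}$. For $t\le\beta/2$ we conclude that
\[
c\le WY\le Cr^N\eta\le Ct^N\eta^{1-N/2}\le Ct^{N-(\alpha+1)(N-2)/2}.
\]
The last exponent is positive, and letting $t\to0$ gives a contradiction.
\end{proof}

In both proofs below we may assume $N>2$. Otherwise we replace $N$ by some $N'>2$ with $\alpha<p_S(N')$.

\begin{proof}[Proof of Theorem \ref{T1}]
The family of all $f$ with $t^{-\alpha}f$ non-increasing is closed under scalings and satisfies \eqref{D} with $D=2^\alpha$. Suppose the theorem fails, and apply Proposition \ref{prof}.

Case (A) is impossible, since $|f_k(t)|\ge(t/a)^\alpha|f_k(a)|$ for $t\ge a$ and $\alpha>1$. In case (B), $t^{-\alpha}g_k$ is non-increasing on the interval $\{f_k>0\}$, so $tg_k\le(\alpha+1)G_k$ there. In the limit, $tg\le(\alpha+1)G$ a.e.\ on $(0,\beta)$. This contradicts Lemma \ref{poh}.
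\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The hypothesis is invariant under scalings. It makes $t^{-\alpha-1}F$ non-increasing, so for $s\le t\le2s$
\[
f(t)\le(\alpha+1)2^{\alpha+1}\frac{F(s)}s\le\frac{(\alpha+1)2^{\alpha+1}}\kappa f(s).
\]
Thus \eqref{D} holds with $D=D(\alpha,\kappa)$. If the theorem fails, Proposition \ref{prof} gives case (B), because the $f_k$ are positive. Let $0<\e<\beta/2$. For large $k$ we have $\int_0^\e f_k\le\e f_k(\e)/\kappa\le4\e^2/\kappa$, and hence
\[
tg_k(t)\le(\alpha+1)\big(G_k(t)+4\e^2/\kappa\big)\qquad\text{on }[\e,\beta-\e].
\]
Letting $k\to\infty$ and then $\e\to0$, we contradict Lemma \ref{poh}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s6}

\begin{proof}[Proof of {\rm(I)}]
By Theorem \ref{T2}, we need only derive \eqref{Rad} from $M_0:=\sup R_a^2f(a)/a<\infty$. For $t\in[a/2,a]$ we have $f(t)/t\le2DM_0R_a^{-2}$, as required.

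While $\phi_a\ge a/2$ we have $|\phi_a'|\le Df(a)r$. Hence $r_a(a/2)^2\ge a/(Df(a))\ge R_a^2/(DM_0)$. For $0<s<t\le a/2$, \eqref{speed} therefore gives
\[
z_a(s)^2\ge2(DM_0)^{1-N}\int_s^tf\ge cf(t)(t-s),
\]
with $c=c(N,D,M_0)$. So $R_a-r_a(t)=\int_0^tds/z_a\le C\sqrt{t/f(t)}$, which is \eqref{Rad}.
\end{proof}

\begin{proof}[Proof of {\rm(II)}]
Letting $R\to\infty$ shows that (c) implies (b), and (F5) shows that (b) implies (a). Assume (a). The two limits in the hypothesis are locally uniform in $t$ \cite[Theorem 1.5.2]{BGT}, so (I) applies.

Suppose that $R_{a_j}^2f(a_j)/a_j\to\infty$. Let $\psi_j$ be the radial solution with $\psi_j(0)=1$ for the nonlinearity $f(a_jt)/f(a_j)$. Its maximal radius is $R_{a_j}(f(a_j)/a_j)^{1/2}$, which tends to infinity. Along a subsequence, these nonlinearities converge locally uniformly to $t^{\alpha_0}$, to $t^{\alpha_\infty}$, or to a scaling of $f$.

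The radial solution $\psi$ of the limit equation with $\psi(0)=1$ reaches zero at a finite radius. For the powers this follows from Theorems \ref{T1} and \ref{T2}, and otherwise from (a). Since $r^{N-1}|\psi'|$ is increasing, $\psi$ satisfies the strict inequality in \eqref{exit} at some $r$ just before its zero. By continuous dependence, so does $\psi_j$ for large $j$. Its maximal radius is then at most $2r$, a contradiction. Hence (c) follows from (I).
\end{proof}

\section{Appendix}

We show that \eqref{Rad} alone does not imply \eqref{E}. Let $N=6$, so that $p_S(N)=2$, and define
\[
f(t)=\begin{cases}1-t,&0<t\le1,\\ h(t-1),&t\ge1,\end{cases}
\qquad
h(v)=\begin{cases}v^2-v^4,&0\le v\le\frac12,\\ \frac38v,&v\ge\frac12.\end{cases}
\]
This function is Lipschitz and non-negative. It violates \eqref{D} at $s=1$.

\begin{prop}
This $f$ satisfies \eqref{Rad} with $N=6$, but \eqref{E} does not hold in dimension $6$.
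\end{prop}

\begin{proof}
\emph{Failure of \eqref{E}.} As in the appendix of \cite{Lu}, we choose the weight so that an explicit function is a solution. For $0<\delta\le\frac12$ put
\[
24\lambda=\delta(1-\delta^2),\qquad v(r)=\frac\delta{(1+\lambda r^2)^2}.
\]
Then $v''+5v'/r=-(1-\delta^2)v^2$. Hence $v''+Tv'+h(v)=0$, where
\[
T=\frac5r+\frac{v^2(\delta^2-v^2)}{|v'|}=\frac5r+\frac{\delta^3}{\sqrt\lambda}E(\sqrt\lambda\,r),\qquad E(s)=\frac{1-(1+s^2)^{-4}}{4s(1+s^2)} .
\]
The functions $E$, $E'$ and $E/s$ are bounded, so $T'+T^2/5\le C_0\delta^3$ with an absolute constant $C_0$. By (F5), the half-line whose density has logarithmic derivative $T$ is $\RCD(-C_0\delta^3,6)$. On it $u=1+v$ is an entire solution, and $f(u)/u=\delta^2(1-\delta)$ at $r=0$. Letting $R\to\infty$ and then $\delta\to0$ contradicts \eqref{E}.

\emph{Condition \eqref{Rad} where $\phi_a<1$.} There $y=1-\phi_a$ satisfies $y'\ge0$ and $(r^5y')'=r^5y$. Integrating twice gives
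\begin{equation}\label{grow}
y(s)\ge y(r)\Big(1+\frac{(s-r)^2}{12}\Big)\qquad(r\le s<R_a).
\end{equation}
Since $y<1$, we get $\frac y{1-y}(R_a-r)^2\le12$, which is \eqref{Rad}.

\emph{Condition \eqref{Rad} where $\phi_a\ge1$.} The case $a=1$ is trivial, so let $a=1+\delta$ with $\delta>0$, and put $v=\phi_a-1$. At the points in question $f(\phi_a)/\phi_a\le\min(1,\delta^2)$. So it suffices to prove $R_a\le C\max(1,1/\delta)$.

While $v\ge\frac12$ we have $v=\delta V$, where $V$ is the radial solution of $\Delta V+\frac38V=0$ with $V(0)=1$. Fix $r_0$ just before the first zero of $V$, so that $V(r_0)<2^{-5}r_0|V'(r_0)|$. By \eqref{exit}, there is $\delta_0$ such that $R_a\le2r_0$ for $\delta\ge\delta_0$.

Now let $\delta\le\delta_0$; the constants below depend only on $\delta_0$. Put $H(v)=\int_0^vh$. On $[0,\delta_0]$ we have $cv^2\le h\le v^2$ and $3H-vh\ge cv^5$. Let $R^0\le\infty$ be the first zero of $v$, and set
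\[
e=\frac12(v')^2+H(v),\qquad\mathcal P=r^6e+2r^5vv' .
\]
On $(0,R^0)$, direct differentiation gives
\[
\mathcal P'=2r^5\big(3H(v)-vh(v)\big)\ge cr^5v^5,\qquad(ev^{-5/2})'=\frac52|v'|\,v^{-7/2}r^{-6}\mathcal P\ge0 .
\]
Hence $e\ge H(\delta)(v/\delta)^{5/2}$. So there is a constant $c_1\in(0,\frac12)$ such that $H(v)\le e/2$ whenever $v\le c_1\delta$.

Let $r_1$ be the radius at which $v=c_1\delta$. On $[0,r_1]$, $h(v)$ is comparable to $\delta^2$, so $r_1$ is comparable to $\delta^{-1/2}$. On $[r_1,R^0)$ we therefore have $r^6e\ge\mathcal P\ge c\delta^2$ and $(v')^2\ge e$. This gives
\[
|v'|\ge c\delta^{1/4}v^{5/4},\qquad|v'|\ge c\delta r^{-3}.
\]
For $2r_1\le r<R^0/2$, the first inequality yields $v(r)\le C\delta^{-1}r^{-4}$ and the second yields $v(r)\ge c\delta r^{-2}$. It follows that $c\le R^0\le C/\delta$ and $|v'(R^0)|\ge c\delta^4$.

If $R_a>R^0+1$, the monotonicity of $r^5|v'|$ gives $y(R^0+1)\ge c\delta^4$. By \eqref{grow}, $y$ at least doubles on every interval of length $4$. Since $y<1$, we conclude that $R_a\le R^0+C\log(2+1/\delta)\le C/\delta$.
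\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

\bibitem{AMS} L. Ambrosio, A. Mondino, G. Savar\'e, \emph{On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of $\RCD(K,N)$ metric measure spaces}, J. Geom. Anal. 26 (2016).

\bibitem{AX} B. Andrews, C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. 349 (2019).

\bibitem{BQ} D. Bakry, Z. Qian, \emph{Some new results on eigenvectors via dimension, diameter, and Ricci curvature}, Adv. Math. 155 (2000).

\bibitem{BP} G. Barles, B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987).

\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

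\bibitem{CM} F. Cavalletti, E. Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. 226 (2021).

\bibitem{CY} S. Y. Cheng, S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

\bibitem{D} E. N. Dancer, \emph{Superlinear problems on domains with holes of asymptotic shape and exterior problems}, Math. Z. 229 (1998).

\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).

\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{GS} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981).

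\bibitem{G1} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem{G2} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem{GV} N. Gigli, I. Y. Violo, \emph{Monotonicity formulas for harmonic functions in $\mathrm{RCD}(0,N)$ spaces}, arXiv:2101.03331.

\bibitem{Han} B.-X. Han, \emph{Ricci tensor on $\RCD(K,N)$ spaces}, J. Geom. Anal. 28 (2018).

\bibitem{HSW1} J. He, L. Sun, Y. Wang, \emph{Optimal Liouville theorems for the Lane--Emden equation on Riemannian manifolds}, arXiv:2411.06956.

\bibitem{HSW2} J. He, L. Sun, Y. Wang, \emph{Rigidity for the critical $p$-Laplace equation on Riemannian manifolds}, arXiv:2612.13249.

\bibitem{JZ} Y. Jiang, H.-C. Zhang, \emph{Sharp spectral gaps on metric measure spaces}, arXiv:1503.00203.

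\bibitem{Kr} P. Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. 36 (1992).

\bibitem{LZ} Y. Y. Li, L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. 90 (2003).

\bibitem{Lu1} Z. Lu, \emph{Logarithmic gradient estimate and universal bounds for semilinear elliptic equations revisited}, arXiv:2308.14026.

\bibitem{Lu} Z. Lu, \emph{Gradient estimate and universal bounds for semilinear elliptic equations on $\RCD(K,N)$ metric measure spaces}, arXiv:2308.14764.

\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007).

\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Liouville theorems and universal estimates for superlinear elliptic problems without scale invariance}, arXiv:2407.04154.

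\bibitem{SZ} J. Serrin, H. Zou, \emph{Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. 189 (2002).

\bibitem{SLD} \emph{Sharp Liouville dichotomy and rigidity at the Sobolev critical threshold}, preprint, arXiv:2612.10688.

\bibitem{So} Ph. Souplet, \emph{Universal estimates and Liouville theorems for superlinear problems without scale invariance}, Discrete Contin. Dyn. Syst. 43 (2023).

\bibitem{Sun} L. Sun, \emph{Sharp gradient comparison and rigidity for semilinear equations on manifolds}, arXiv:2610.34207.

\bibitem{ZZ} H.-C. Zhang, X.-P. Zhu, \emph{Local Li--Yau's estimates on $\RCD(K,N)$ metric measure spaces}, Calc. Var. Partial Differential Equations 55 (2016).

\end{thebibliography}

\end{document}
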